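\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\bm M}
\newcommand{\Pg}{\bm P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\A}[1]{\textup{\textbf{(#1)}}}
\newcommand{\Ints}{\textup{\textbf{(Int$^*$)}}}
\DeclareMathOperator{\spr}{SpR}

\title{The exact stationarity threshold of\\ Hawkes autoregressive processes}
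\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hawkes autoregressive (HAR) process couples a multivariate Hawkes process with autoregressive series sampled on periodic grids. Leblanc constructed its stationary version under a sufficient spectral condition. We identify the exact condition. It reads $\rho<1$, where $\rho$ is the spectral radius of a periodic operator, and it can be decided from two finite matrices. Under a boundedness assumption which cannot be dropped, a non-degenerate linear model has a stationary version if and only if $\rho<1$ and an explicit series involving the noise converges. This version is then unique. No moment is assumed on the solutions. The same two conditions give existence for all Lipschitz nonlinear models. For $\rho<1$ we also obtain stability, ergodic theorems, and a bound on the Laplace transform of Lipschitz functionals which linear Hawkes processes attain.
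\end{abstract}

\noindent\textbf{MSC:} 60G55, 62M10, 60G10, 60E15.\\
\textbf{Keywords:} Hawkes processes, autoregressive processes, criticality, concentration, stability.

\section{Introduction}

\subsection{Motivations}

Neural recordings often contain both spike times, which occur in continuous time, and rhythms, which are sampled on regular grids. Leblanc \cite{Leb} proposed HAR processes as a joint model for such data. A Hawkes process \cite{Haw} and several autoregressive series, each with its own sampling frequency, drive one another through Lipschitz functions of their past.

A linear Hawkes process with positive baseline has a stationary version of finite intensity exactly when the matrix of $L^1$ norms of its kernels has spectral radius below one \cite{HO,BM}. For HAR processes only sufficient conditions were known. The paper \cite{Leb} uses one spectral condition, \A{Spec1}, to construct the stationary process, and another, \A{Spec2}, to control its clusters. It leaves open whether the first implies the second. We show that a single weaker condition does the work of both and is the true threshold.

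\subsection{Heuristic for the threshold}

The effect of a point on a sampled series depends on where the point falls between two sampling times. Each condition of \cite{Leb} replaces this position by the worst possible one. But a series may create points only at positions from which they have no effect on it, and then large interactions produce no feedback. One should therefore keep track of time modulo the common period of the grids. This leads to an operator on periodic functions, like the one that defines the reproduction number of a seasonal epidemic \cite{BG}.

\subsection{Contributions and related works}

\textbf{Stationary regime.}
Theorem \ref{th:exist} extends the existence theorem \cite[Theorem 3.8]{Leb} to the whole range $\rho<1$ and to drifts that may have infinite mean. Its proof is the Picard iteration of \cite{BM,Mas,Leb}, run conditionally on the drifts. Sufficient conditions for periodic Poisson autoregressions in discrete time are given in \cite{KCV}.

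Our main result is the converse, Theorem \ref{th:iff}. For linear models it characterises existence, and proves uniqueness, with no moment assumption on the solution. The usual first moment argument cannot do this. Indeed, critical branching processes with immigration can be stationary with infinite mean \cite{FW}, and Sornette \cite{Sor} found the same behaviour for Hawkes processes with heavy-tailed marks. For Hawkes processes without marks, solutions of infinite mean are excluded in \cite{BK} for exponential kernels. The critical finite variance case is treated in \cite{Sor} for short memory, and heuristically for long memory. Theorem \ref{th:iff} covers unmarked multivariate Hawkes processes with arbitrary integrable kernels.

\textbf{Concentration.}
Theorem \ref{th:lap} bounds the centred Laplace transform of every Lipschitz functional. For nonlinear Hawkes processes it says that the worst case is a linear functional of the linear process. It gives a Bernstein inequality with no condition on the tails of the kernels. To our knowledge both facts are new even for Hawkes processes. Earlier deviation bounds rest on clusters, coupling or renewal \cite{RR,HRR,CGMT,Leb}, and uncentred exponential moments are obtained in \cite{Leb2}. We use the Clark--Ocone formula, as Wu \cite{Wu} did for Poisson processes and Flint, Privault and Torrisi \cite{FPT} did under conditions on the Papangelou intensity. Bounding the effect of one added point by a resolvent is a known device; see \cite{WZ} for a recent use. The new step is to absorb the random compensator exactly into the martingale of the linear majorant.

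\textbf{Stability and ergodic properties.}
Theorems \ref{th:stab} and \ref{th:erg} strengthen \cite[Theorems 5.3 and 5.5]{Leb}, with $\rho<1$ as the only spectral condition. Exponential tails of the kernels are needed only for exponential rates of coupling and for deviations of non-Lipschitz functionals.

\subsection{Outline}

Section \ref{s2} defines the model and the number $\rho$. Sections \ref{s3}, \ref{s4} and \ref{s5} state the results, and Sections \ref{s6}, \ref{s7} and \ref{s8} prove them. Two appendices contain auxiliary lemmas.

\textbf{Notations.} We write $\ip f\mu=\int f\,d\mu$, and $\spr$ for the spectral radius of a matrix. The positive constants $c,C,C_q$ may depend on the model and on the law of the drifts, and may change from line to line.

\section{Definition of HAR processes and of the threshold}\label{s2}

We use the model of \cite{Leb}, in a notation that treats its two components together.

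Let $\M$ and $\Pg$ be disjoint finite sets. Hawkes processes correspond to $\Pg=\varnothing$. Each $p\in\Pg$ has a grid $\mathcal D_p=\phi_p+n_p^{-1}\Z$, where $n_p$ is a positive integer. The set of \emph{sites} is
\[
E=E_N\sqcup E_W,\qquad E_N=\M\times\R,\qquad E_W=\{(p,t):p\in\Pg,\ t\in\mathcal D_p\}.
\]
For $x=(\alpha,t)$ put $t_x=t$ and $x+j=(\alpha,t+j)$, $j\in\Z$. For $I\subset\R$ let $E_I=\{x:t_x\in I\}$, and let $\ind_I$ be the indicator of $E_I$. The measure $dx$ is Lebesgue measure on $E_N$ and counting measure on $E_W$. Functions are identified with densities with respect to $dx$.

A \emph{configuration} $X=(N,W)$ consists of point sets $N^m\subset\R$ and real numbers $W_x$, $x\in E_W$. We view it as a signed measure on $E$, with unit atoms at the points of $N$ and mass $W_x$ at $x$. Thus $|X-X'|$ counts the points of $N\triangle N'$ and gives mass $|W_x-W'_x|$ to $x\in E_W$. We call $X$ \emph{non-explosive} if $|X|(E_I)<\infty$ for bounded $I$. Put $\tau X(B)=X(B+1)$. A random $X$ is \emph{1-stationary} if $\tau X$ has the law of $X$.

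For $\alpha\in\M\cup\Pg$, $m\in\M$ and $p\in\Pg$, the parameters are Borel functions $h^\alpha_m$, $J^\alpha_p$ and $h^\alpha_p,b^\alpha_p\ge0$. They vanish at times $s\le0$ and satisfy
\[
|J^\alpha_p(s,w)|\le h^\alpha_p(s)|w|+b^\alpha_p(s),\qquad |J^\alpha_p(s,w)-J^\alpha_p(s,w')|\le h^\alpha_p(s)|w-w'|.
\]
The link functions $\Phi^\alpha$ are $L_\alpha$-Lipschitz, with $\Phi^m\ge0$ and $\Phi^p(0)=0$. If $L_\alpha=0$ we delete the interactions acting on $\alpha$.

The noise consists of Poisson measures $\pi^m$ of unit intensity on $\R\times\R_+$ and of real \emph{drifts} $\xi_x$, $x\in E_W$. They are all independent, and $\xi_{x+1}$ has the law of $\xi_x$. We put $\xi=0$ on $E_N$. Let $(\F_t)$ be the filtration of the noise, let $\G_t=\F_t\vee\sigma(\xi)$, and write $\E^\xi=\E[\,\cdot\mid\xi]$. The $\pi^m$ remain Poisson measures with respect to $(\G_t)$.

The \emph{rate} of $X$ at $x=(\alpha,t)$ is
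\[
\Lambda_X(x)=\xi_x+\Phi^\alpha\Big(\sum_{m}\int h^\alpha_m(t-s)\,dN^m_s+\sum_{(p,s)\in E_W}J^\alpha_p(t-s,W_{(p,s)})\Big).
\]
Given a rate $\Lambda$, let $\Theta(\Lambda)$ be the configuration
\[
N^m(dt)=\pi^m\big(dt\times(0,\Lambda(m,t)]\big),\qquad W_x=\Lambda(x).
\]

\begin{definition}
A \emph{HAR process started at $-\infty$} is an $(\F_t)$-adapted non-explosive configuration such that, almost surely, the sums in $\Lambda_X$ converge absolutely almost everywhere and $X=\Theta(\Lambda_X)$. A process \emph{started at $t_0\in\R$} satisfies these requirements on $E_{[t_0,\infty)}$. Before $t_0$ it equals an $\F_{t_0-}$-measurable initial condition, in which $W$ may take the value $\varnothing$, with $J^\alpha_p(s,\varnothing)=0$. Uniqueness always means almost sure equality.
\end{definition}

For $x=(\alpha,t)$ and $y=(\beta,s)$ set
\[
K(x,y)=L_\alpha|h^\alpha_\beta(t-s)|,\qquad g_\xi(x)=|\xi_x|+\Phi^\alpha(0)+L_\alpha\sum_{(p,s')\in E_W}b^\alpha_p(t-s').
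\]
Write $K\mu(x)=\int K(x,y)\mu(dy)$ and $K^*f(y)=\int f(x)K(x,y)\,dx$. Let $R=\sum_{n\ge0}K^n$ and $R^*=\sum_{n\ge0}(K^*)^n$. The Lipschitz conditions give
\begin{equation}\label{eq:lip}
|\Lambda_X|\le g_\xi+K|X|,\qquad|\Lambda_X-\Lambda_{X'}|\le K|X-X'|.
\end{equation}

A model is \emph{linear} if $\Phi^m(z)=\mu_m+z_+$, $\Phi^p(z)=z_+$, $h^\alpha_m\ge0$, $J^\alpha_p(s,w)=h^\alpha_p(s)w+b^\alpha_p(s)$ and $\xi\ge0$. Its HAR processes are non-negative and satisfy $\Lambda_X=g_\xi+KX$. Every model has a \emph{linear majorant} with the same $K$ and $g_\xi$. It is given by $L_\alpha|h^\alpha_\beta|$, $L_\alpha b^\alpha_p$, $\mu_m=\Phi^m(0)$ and $|\xi|$.

\begin{assumption}[\textbf{Int}]
The functions $K1$ and $g_0$ (that is, $g_\xi$ for $\xi=0$) are bounded. \emph{This is assumed throughout.}
\end{assumption}

\begin{assumption}[\textbf{Int$^*$}]
The function $K^*1$ is bounded. Given \A{Int}, this only asks that $\sup_s\sum_{t\in\mathcal D_p}|h^p_m(t-s)|<\infty$ for all $p\in\Pg$ and $m\in\M$.
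\end{assumption}

Define
\[
\rho=\lim_{n\to\infty}\|K^n1\|_\infty^{1/n}.
\]
Then $\rho<1$ if and only if $R1$ is bounded. Indeed, if $u=R1$ is bounded, then $Ku=u-1\le(1-\|u\|_\infty^{-1})u$; the converse is clear.

Split $K$ into blocks $K_{NN},K_{NW},K_{WN},K_{WW}$, and let $H=(L_m\|h^m_{m'}\|_1)_{m,m'\in\M}$. If $\spr(H)<1$, put
\[
R_N=\sum_{n\ge0}K_{NN}^n,\qquad G=K_{WW}+K_{WN}R_NK_{NW}.
\]
We let $G$ act on 1-periodic functions on $E_W$, so it is a square matrix of size $\sum_pn_p$.

\begin{proposition}[Finite criterion]\label{pr:crit}
We have $\rho<1$ if and only if $\spr(H)<1$ and $\spr(G)<1$. Under \Ints, this is also equivalent to the boundedness of $R^*1$.
\end{proposition}

\begin{remark}[Comparison with \cite{Leb}]\label{rk:comp}
Condition \A{Spec1} contains \A{Int}. It asks that $\spr(\mathrm H)<1$ for a matrix $\mathrm H$ whose entry $(\alpha,\beta)$ bounds $\sup_t\int K((\alpha,t),y)\,dy$, the integral being over sites of type $\beta$. Hence $\rho\le\spr(\mathrm H)$.

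The stability theorem of \cite{Leb} assumes \A{Spec1.1} and \A{Spec2} instead. The first asks that the $\Pg\times\Pg$ block of $\mathrm H$ have spectral radius below one. The second consists of \Ints\ and $\spr(\mathfrak H)<1$, where
\[
\mathfrak H_{mm'}=\sup_s\int\mathfrak h((m,t),(m',s))\,dt,\qquad\mathfrak h=K_{NN}+\sum_{n\ge0}K_{NW}K_{WW}^nK_{WN}.
\]
Together they also imply $\rho<1$; see Section \ref{s61}.

For two examples, take one $m$, one $p$, the grid $\Z$, $L_m=L_p=1$ and $h^m_m=h^p_p=0$.
\begin{itemize}
\item If $h^m_p=h^p_m=a\ind_{(0,1/2)}$, then $K^3=0$, so $\rho=0$ for every $a>0$. However, $\spr(\mathrm H)=a/\sqrt2$ and $\mathfrak H=a^2/2$ are arbitrarily large.
\item If $h^m_p=\frac12\ind_{(0,1]}$ and $h^p_m=4\,\ind_{(0,1/4)}$, then $\spr(\mathrm H)=1/\sqrt2$ and $\mathfrak H=2$. So \A{Spec1} does not imply \A{Spec2}.
\end{itemize}
\end{remark}

\section{Existence results for HAR processes}\label{s3}

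\subsection{Existence below the threshold}

Let $r=R^*\ind_{[0,1)}$. If $\rho<1$, then $\int r=\ip{\ind_{[0,1)}}{R1}<\infty$.

\begin{assumption}[\textbf{Drift}]
$\sum_{y\in E_W}\E\big[1\wedge r(y)|\xi_y|\big]<\infty$.
\end{assumption}

When $\rho<1$, this follows from the assumption \A{FiMe} of \cite{Leb}, which says that the drifts have finite means. Let \A{ExpTail} be the condition $|h^\alpha_\beta(s)|+b^\alpha_p(s)\le Ce^{-cs}$ for all indices. If $\rho<1$ and \A{ExpTail} holds, then $\E\log(1+|\xi_y|)<\infty$ for all $y$ is enough, by \eqref{eq:weight} below.

Call a HAR process $X$ \emph{tempered} if $K^n\E^\xi|X|\to0$ in $L^1_{\rm loc}(E)$, in probability. If $\rho<1$, every process with $\sup_x\E|\Lambda_X(x)|<\infty$ is tempered.

\begin{theorem}[Stationary HAR processes]\label{th:exist}
Assume $\rho<1$ and \A{Drift}. There is a unique tempered HAR process $X$ started at $-\infty$. It is 1-stationary and ergodic, and $\E^\xi|X|\le Rg_\xi$. Under \A{FiMe}, we have $\sup_x\E|\Lambda_X(x)|<\infty$.
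\end{theorem}

\subsection{Necessity and uniqueness}

\begin{theorem}[Exact threshold]\label{th:iff}
Consider a linear model with $\mu_m>0$ for all $m$ and $\P(\xi_y>0)>0$ for all $y\in E_W$. All processes below are started at $-\infty$.
\begin{enumerate}
\item A HAR process with $\sup_x\E\Lambda_X(x)<\infty$ exists if and only if $\rho<1$ and \A{FiMe} holds.
\item If $\rho>1$, there is no HAR process.
\item Assume \Ints. A HAR process exists if and only if $\rho<1$ and \A{Drift} holds. In that case the process of Theorem \ref{th:exist} is the only 1-stationary one.
\end{enumerate}
\end{theorem}

By point 1, $\rho<1$ is the weakest condition on $K$ under which the conclusion of \cite[Theorem 3.8]{Leb} holds for all models. In particular cases a nonlinear model may of course be stable for larger $\rho$. The positivity of the baseline matters, since critical Hawkes processes without immigration can be stationary \cite{BM2}. Assumption \Ints\ is automatic for Hawkes processes, but in general it cannot be removed from point 3.

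\begin{proposition}[A stationary critical process]\label{pr:ex}
Consider the linear model with one $m$, one $p$, the grid $\Z$, $\mu_m=1$, $\xi\equiv1$ on $E_W$, and
\[
h^m_p=\ind_{(0,1]},\qquad h^p_m(s)=\tfrac14s^{-3/4}\ind_{(0,1]}(s),
\]
all other interactions being zero. Then $\rho=1$, and a 1-stationary HAR process exists.
\end{proposition}

When \Ints\ fails and $\rho\le1$, we do not classify the solutions of infinite mean.

\section{Concentration for HAR processes}\label{s4}

In this section we assume $\rho<1$ and \A{FiMe}, and $X$ is the process of Theorem \ref{th:exist}. Given $f\ge0$, a measurable functional $F$, defined on the configurations with $\ip f{|X|}<\infty$, is \emph{$f$-Lipschitz} if
\[
|F(X')-F(X'')|\le\ip f{|X'-X''|}.
\]
Let $\psi(z)=e^z-1-z$. For a function $v\ge0$ on $E$ define
\[
\chi_+(v)=e^v-1,\quad\chi_-(v)=1-e^{-v}\quad\text{on }E_N,\qquad\chi_\pm(v)=v\quad\text{on }E_W.
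\]
Let $v_\pm$ be the minimal $[0,\infty]$-valued solution of
\begin{equation}\label{eq:v}
v=f+K^*\chi_\pm(v),
\end{equation}
obtained by iteration from $0$. Let $\bar u=R\,\E g_\xi$, which is the mean rate of the linear majorant. Finally, for $y\in E_W$, put
\[
\Gamma_y(\theta)=\sup\big\{\log\E e^{\varphi(\xi_y)-\E\varphi(\xi_y)}:\ \varphi\text{ is $\theta$-Lipschitz}\big\}.
\]

\begin{theorem}[Laplace transform]\label{th:lap}
Let $f\ge0$ be integrable, with $\int_{E_N}\psi(v_+)\,dx<\infty$. For every $f$-Lipschitz $F$,
\begin{equation}\label{eq:lap}
\log\E e^{F(X)-\E F(X)}\le\int_{E_N}\psi(v_+)\,\bar u\,dx+\sum_{y\in E_W}\Gamma_y(v_+(y)).
\end{equation}
If $\Pg=\varnothing$ and $X^+$ is the stationary linear majorant, the right-hand side equals
\[
\log\E e^{\ip f{X^+}-\E\ip f{X^+}}.
\]
\end{theorem}

So the bound is attained by linear Hawkes processes. The next assumption is weaker than the sub-Gaussian condition of \cite{Leb}.

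\begin{assumption}[\textbf{ExpMom}]
There is $c>0$ such that $\E e^{c|\xi_y|}<\infty$ for all $y$.
\end{assumption}

\begin{corollary}[Bernstein inequality]\label{co:bern}
Assume \Ints\ and \A{ExpMom}. Let $f\ge0$ be bounded and integrable, and let $F$ be $f$-Lipschitz. For all $z>0$,
\[
\P\big(|F(X)-\E F(X)|\ge z\big)\le2\exp\Big(-c\min\Big\{\frac{z^2}{\|f\|_2^2},\frac z{\|f\|_\infty}\Big\}\Big).
\]
Moreover, if $\|f\|_\infty\le c$, then $\E e^{\ip f{|X|}}\le e^{C\|f\|_1}$.
\end{corollary}

For a window of length $n$, the last exponent is of order $n$, where \cite[Theorem 4.11]{Leb} has $n^2$.

\section{Asymptotic stability and ergodic theorem}\label{s5}

\subsection{Forgetting the initial condition}

Let $X^1,X^2$ be HAR processes started at $t_0$ and driven by the same noise. Let $\Delta=\ind_{[t_0,\infty)}|X^1-X^2|$. Let $\mathfrak D$ be the measure $|X^1-X^2|$ on $E_{(-\infty,t_0)}$, where the distance between $w\in\R$ and $\varnothing$ is $1+|w|$. Let $\bar K$ be $K$ with $h^\alpha_p$ replaced by $h^\alpha_p+b^\alpha_p$, and set
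\[
e=\ind_{[t_0,\infty)}\bar K\mathfrak D,\qquad A_I=\ip{R^*\ind_I}e.
\]

\begin{theorem}[Stability]\label{th:stab}
Assume \Ints\ and $\rho<1$. For all $q\ge1$ and all Borel sets $I\subset\R$,
\begin{equation}\label{eq:stab}
\E\big[\Delta(E_I)^q\mid\F_{t_0-}\big]\le C_q(A_I+A_I^q).
\end{equation}
\begin{enumerate}
\item Suppose $\mathfrak D$ is bounded by the sum of an a.s.\ finite measure and a random measure of mean at most $C\,dx$. Then $\Delta(E_{[j,j+1)})\to0$ in probability as $j\to\infty$. If also $\int_{E_{[0,1)}}\int(t_x-t_y)\bar K(x,y)\,dy\,dx<\infty$, then $\Delta(E)<\infty$ a.s.
\item Under \A{ExpTail}, there is $c>0$ such that, with $D=\int e^{-c(t_0-t_y)}\mathfrak D(dy)$,
\[
\E\big[\Delta(E_{[t_0+t,\infty)})^q\big]\le C_q\,e^{-ct}\,\E[D+D^q],\qquad t\ge0.
\]
\end{enumerate}
\end{theorem}

Point 1 applies to the integrable initial conditions of \cite{Leb}. With Markov's inequality, point 2 gives the conclusions of \cite[Theorem 5.3]{Leb}.

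\subsection{Ergodic theorem}

Let $X$ be the process of Theorem \ref{th:exist}. For a functional $\mathscr F$ and an integer $T\ge1$, put
\[
S_T=\sum_{j=0}^{T-1}\big(\mathscr F(\tau^jX)-\E\mathscr F(X)\big).
\]
Time integrals are included, by taking for $\mathscr F$ the integral over one period. Fix $\delta>0$ and write $\mathcal M(X)=\int e^{-\delta|t_x|}|X|(dx)$.

\begin{theorem}[Ergodic theorem]\label{th:erg}
Assume $\rho<1$ and \A{Drift}.
\begin{enumerate}
\item If $\mathscr F(X)$ is integrable, then $S_T/T\to0$ a.s.
\item Assume \Ints\ and \A{ExpMom}. If $\mathscr F$ is $f$-Lipschitz and $B=\sup_x\sum_{j\in\Z}f(x+j)$ is finite, then for $z>0$
\[
\P(|S_T|\ge Tz)\le2\exp\big(-cT\min\{z^2/B^2,\,z/B\}\big).
\]
\item Assume \A{ExpTail} and \A{ExpMom}. Suppose that, for some $a\ge0$ and $\beta>0$,
\[
|\mathscr F(X')-\mathscr F(X'')|\le C\big(1+\mathcal M(X')+\mathcal M(X'')\big)^a\mathcal M(X'-X'')^\beta.
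\]
Then $\|S_T\|_q\le C_q\sqrt T$ for all $q\ge2$, where $C_q$ also depends on $\mathscr F$.
\end{enumerate}
\end{theorem}

Point 2 needs no decay of the kernels. It applies to $\int_0^1\varphi(\Lambda_X(m,t))\,dt$ for Lipschitz $\varphi$, with $f=CK^*\ind_{[0,1)}$. Point 3 covers the functionals of \cite[Theorem 5.5]{Leb}. It gives $\P(|S_T|\ge Tz)\le C_q(Tz^2)^{-q/2}$ for all $q\ge2$, without the block length and the error terms of that theorem.

\section{Proof of results of Sections \ref{s2} and \ref{s3}}\label{s6}

\subsection{Proof of Proposition \ref{pr:crit} and Remark \ref{rk:comp}}\label{s61}

Since $K_{NN}^n1=H^n1$, we have $\rho\ge\spr(H)$. Suppose $\spr(H)<1$. Expand $R1$ as a sum over paths, and group the paths according to their visits to $E_W$. This gives
\[
(R1)_W=\sum_{n\ge0}G^n\big(1+K_{WN}R_N1\big),\qquad(R1)_N=R_N\big(1+K_{NW}(R1)_W\big).
\]
The vector $1+K_{WN}R_N1$ has finite positive entries. So $R1$ is bounded if and only if $\spr(G)<1$. Under \Ints, the same computation applies to $K^*$, with the transposes of $H$ and $G$. This proves the proposition.

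Now assume \A{Spec1.1} and \A{Spec2}. On periodic functions, $K_{WW}$ is a matrix of spectral radius below one, and so is its transpose. Hence $R_W^*=\sum_n(K_{WW}^*)^n$ preserves bounded functions. Grouping paths according to their visits to $E_N$ gives
\[
(R^*1)_N=\sum_{n\ge0}(\mathfrak h^*)^n\big(1+K_{WN}^*R_W^*1\big),\qquad(R^*1)_W=R_W^*\big(1+K_{NW}^*(R^*1)_N\big).
\]
Both are bounded because $\spr(\mathfrak H)<1$. Thus $\rho<1$. \qed

\subsection{Proof of Theorem \ref{th:exist}}\label{s62}

We use the following case of the three-series theorem. For independent $Z_i\ge0$ with finite values, $\sum Z_i<\infty$ a.s.\ if and only if $\sum\E[1\wedge Z_i]<\infty$.

Put $u_\xi=Rg_\xi$. By \A{Drift}, $\ip{\ind_{[0,1)}}{u_\xi}=\ip r{g_\xi}<\infty$ a.s. By periodicity, $u_\xi$ is a.s.\ locally integrable. Hence $K^nu_\xi=\sum_{j\ge n}K^jg_\xi$ tends to $0$ in $L^1_{\rm loc}$.

Let $X^0=0$ and $X^{n+1}=\Theta(\Lambda_{X^n})$, where a rate is set to $0$ if its sums do not converge absolutely. For rates that are predictable on $E_N$, the compensation formula gives
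\[
\E^\xi|\Theta(\Lambda)-\Theta(\Lambda')|=\E^\xi|\Lambda-\Lambda'|.
\]
By \eqref{eq:lip} and induction,
\[
\E^\xi|X^{n+1}-X^n|\le K^ng_\xi,\qquad\E^\xi|X^n|\le u_\xi.
\]
Since $Ku_\xi\le u_\xi$, the sums in the rates converge absolutely almost everywhere at each step.

It follows that $\sum_n|X^{n+1}-X^n|$ is a.s.\ locally finite. So $X^n$ converges to an adapted non-explosive configuration $X$, with $\E^\xi|X|\le u_\xi$ and $\E^\xi|X-X^n|\le K^nu_\xi$. Also
\[
\E^\xi|\Theta(\Lambda_X)-X^{n+1}|\le K^{n+1}u_\xi\to0,
\]
so $X=\Theta(\Lambda_X)$. This process is tempered. Under \A{FiMe}, $\E|\Lambda_X|\le R\,\E g_\xi$ is bounded.

The construction commutes with integer shifts of the noise, and the restrictions of the noise to the intervals $[j,j+1)$ are i.i.d. Hence $X$ is 1-stationary and ergodic.

If $X'$ is another tempered process, then $d=\E^\xi|X-X'|$ satisfies $d\le Kd$. Thus $d\le K^nu_\xi+K^n\E^\xi|X'|\to0$, and $X'=X$. \qed

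The same iteration on $E_{[t_0,\infty)}$ constructs the process started at $t_0$ from the empty past. Up to time $t$, that process depends only on the noise in $[t_0,t]$.

\subsection{Proof of Theorem \ref{th:iff}}

The existence statements follow from Theorem \ref{th:exist}. Conversely, let $X'$ be a HAR process started at $-\infty$.

\textbf{Step 1: bounded means.}
Suppose $u=\E\Lambda_{X'}$ is bounded. Then \A{FiMe} holds because $0\le\xi\le W'$. Moreover $u=\E g_\xi+Ku$ a.e., and $\E g_\xi\ge c>0$. Iterating gives $cR1\le u$ a.e. So $R1=1+KR1$ is bounded, and $\rho<1$. This proves point 1.

\textbf{Step 2: an integrability constraint.}
Let $K'\le K$ be a non-negative kernel with $K'^*1$ bounded. Let $f\ge0$ be bounded with bounded support, and let $v$ be the minimal solution of $v=f+K'^*\chi_-(v)$.

Apply Lemma \ref{le:mart}(b) with $\Delta=\ind_{[t_0,\infty)}X'$ and $e=\ind_{[t_0,\infty)}g_\xi$. Take $\E^\xi$ and let $t_0\to-\infty$. Since $X'$ is non-explosive, we get
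\begin{equation}\label{eq:constraint}
\ip{\chi_-(v)}{g_\xi}\le-\log\E^\xi e^{-\ip f{X'}}<\infty\quad\text{a.s.}
\end{equation}
As $\mu_m>0$, the function $\chi_-(v)$ is integrable on $E_N$. Also $\sum_{y\in E_W}v(y)\xi_y<\infty$ a.s. By periodicity there is $\varepsilon>0$ with $\P(\xi_y\ge\varepsilon)\ge\varepsilon$ for all $y\in E_W$. So each $v(y)$ is finite, and the three-series theorem gives $\sum_yv(y)<\infty$. Thus $\chi_-(v)\in L^1(E)$, and
\begin{equation}\label{eq:vL1}
\int v\le\int f+\|K1\|_\infty\int\chi_-(v)<\infty.
\end{equation}

\textbf{Step 3: a critical subkernel.}
Suppose that $\rho>1$, or that $\rho=1$ and \Ints\ holds. We construct a periodic kernel $K'\le K$ with $K'^*1$ bounded, and bounded periodic functions $u,\ell\ge0$, such that
\begin{equation}\label{eq:eig}
K'u=u,\qquad K'^*\ell=\ell,\qquad\int_{E_{[0,1)}}\ell u>0.
\end{equation}

If $\spr(H)\ge1$, choose an irreducible principal submatrix of $H$ with Perron root $\rho_0\ge1$. Let $K'$ be $K/\rho_0$ restricted to the corresponding types. Take for $u$ and $\ell$ the right and left Perron vectors, constant in time and extended by zero.

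Otherwise $\spr(H)<1$, and Proposition \ref{pr:crit} gives $\spr(G)\ge1$. If $\rho>1$, we first reduce to the case where \Ints\ holds. The matrix $G$ of the kernel $K/\rho$ is at most $G/\rho$, so the proposition applied to $K/\rho$ gives $\spr(G)\ge\rho>1$. Replace each $h^p_m$ by $(h^p_m\wedge n)\ind_{(0,n]}$. For large $n$ we still have $\spr(G)>1$, by monotone convergence of the entries.

Now choose an irreducible principal submatrix of $G$ with Perron root $\rho_0\ge1$. It corresponds to a periodic set $Q\subset E_W$. Restrict the kernel to $E_N\cup Q$ and divide its values at $y\in Q$ by $\rho_0$. Call the result $K'$. Its matrix $G'$ is the chosen submatrix divided by $\rho_0$. Let $u_W,\ell_W$ be the right and left Perron vectors of $G'$, and put
\[
u_N=R_NK'_{NW}u_W,\qquad\ell_N=R_N^*K_{WN}'^*\ell_W.
\]
These functions are bounded and satisfy \eqref{eq:eig}.

\textbf{Step 4: the contradiction.}
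Keep the hypothesis of Step 3. By \eqref{eq:eig}, the measure $\ell(x)K'(x,y)u(y)\,dx\,dy$ is nonzero. It is carried by $\{t_y<t_x\}$, so it charges $\{t_y<t_1\le t_x\}$ for some rational $t_1$. Put
\[
\ell_1=\ind_{(-\infty,t_1)}\ell,\qquad f_1=\ind_{(-\infty,t_1)}K'^*(\ind_{[t_1,\infty)}\ell).
\]
Then $\ell_1=f_1+K'^*\ell_1$ and $\int f_1u>0$. Restrict $f_1$ to a long bounded time interval, to obtain $f\le f_1$ with $\int fu>0$.

For $0<\theta\le1$, let $v_\theta$ be the minimal solution of $v=\theta f+K'^*\chi_-(v)$. Since $\chi_-(v)\le v$, the function $\theta\ell_1$ is a supersolution. Therefore
\[
v_\theta\le\theta\|\ell\|_\infty,\qquad v_\theta\le v_1,
\]
and $v_1\in L^1$ by \eqref{eq:vL1}. Integrate the equation of $v_\theta$ against $u$. Using $K'u=u$ and $v-\chi_-(v)\le v^2/2$, we get
\[
\theta\int fu=\int\big(v_\theta-\chi_-(v_\theta)\big)u\le\frac\theta2\,\|\ell\|_\infty\|u\|_\infty\int v_\theta.
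\]
Divide by $\theta$ and let $\theta\to0$. By dominated convergence $\int v_\theta\to0$, which contradicts $\int fu>0$. This proves point 2. It also shows that $\rho<1$ is necessary in point 3.

\textbf{Step 5: necessity of \A{Drift}.}
From now on assume \Ints\ and $\rho<1$. Take $K'=K$ and $f=\theta_0\ind_{[0,1)}$, with $\theta_0$ from Lemma \ref{le:res}. That lemma gives $v_-\ge\theta_0r/2$. By \eqref{eq:constraint}, $\sum_yr(y)\xi_y<\infty$ a.s., which is \A{Drift}.

\textbf{Step 6: uniqueness.}
We first show that $\E^\xi X'$ is locally finite. With $f$ as in Step 5, put $Y=\ip f{X'}$. The measure $\Delta=\ind_{[t_0,\infty)}X'$ has rate $e+K\Delta$, where
\[
e=\ind_{[t_0,\infty)}\big(g_\xi+K(\ind_{(-\infty,t_0)}X')\big).
\]
For $t_0<0$, apply both parts of Lemma \ref{le:mart} and the bound $\chi_-(v_-)\ge R^*f/4$ of Lemma \ref{le:res}:
\[
\E[e^Y\mid\G_{t_0-}]\le e^{4\ip{R^*f}e}\le\E[e^{-Y}\mid\G_{t_0-}]^{-16}.
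\]
The Poisson noise is independent of $\xi$ and has a trivial tail at $-\infty$. So $\G_{t_0-}$ decreases to $\sigma(\xi)$, up to null sets, as $t_0\to-\infty$. Backward martingale convergence gives, for every $n$,
\[
\E^\xi e^{Y\wedge n}\le(\E^\xi e^{-Y})^{-16}<\infty.
\]
Hence $\E^\xi Y<\infty$, and the same holds on each interval $[j,j+1)$.

The density $u'$ of $\E^\xi X'$ solves $u'=g_\xi+Ku'$, so $u'\ge Rg_\xi$. Thus $d=u'-Rg_\xi$ is non-negative, locally integrable, and satisfies $d=Kd$.

Suppose now that $X'$ is 1-stationary. The equation for $W'$ expresses $\xi$ as a function of $X'$ that commutes with shifts. So the pair $(X',\xi)$ is 1-stationary, and therefore so is $d$. By Lemma \ref{le:liou}, $d=0$. Hence $X'$ is tempered, and it is the process of Theorem \ref{th:exist}. \qed

\subsection{Proof of Proposition \ref{pr:ex}}

Here $K1=1$, so $\rho=1$. On $(k,k+1]$ the intensity is $1+W_k$. Hence
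\[
\E[e^{-\theta W_{k+1}}\mid\F_k]=e^{-\theta-(1+W_k)\varphi(\theta)},\qquad\varphi(\theta)=\int_0^1\big(1-e^{-\theta h^p_m(s)}\big)\,ds.
\]
Let $0<\theta\le1$. For $s\le(\theta/4)^{4/3}$ we have $\theta h^p_m(s)\ge1$, and $z-1+e^{-z}\ge e^{-1}$ for $z\ge1$. So $\theta-\varphi(\theta)\ge c\theta^{4/3}$. By concavity, the iterates $\theta_j=\varphi^{\circ j}(\theta)$ satisfy
\[
\theta_j^{2/3}-\theta_{j+1}^{2/3}\ge\tfrac23\theta_j^{-1/3}(\theta_j-\theta_{j+1})\ge\tfrac23c\,\theta_j.
\]
Therefore $\sum_j\theta_j\le C\theta^{2/3}$.

Let $W^{(n)}$ be the solution of the recursion started from $W_{-n}=0$. It increases with $n$, and
\[
-\log\E e^{-\theta W^{(n)}_k}\le2\sum_j\theta_j\le C\theta^{2/3}.
\]
Letting $n\to\infty$ and then $\theta\to0$ shows that the limit $W_k$ is a.s.\ finite. As $W_k$ is $\F_k$-measurable, a.s.\ no atom of $\pi^m$ over $(k,k+1]$ has height $1+W_k$. So the equations pass to the limit. The limit is an adapted function of the noise that commutes with shifts, and is therefore a 1-stationary HAR process. \qed

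\section{Proof of results of Section \ref{s4}}\label{s7}

\subsection{Proof of Theorem \ref{th:lap}}

View $\pi=(\pi^m)$ as one Poisson measure on $E_N\times\R_+$, and let $\tilde\pi=\pi-dy\,dz$. We use the Clark--Ocone formula \cite{LP}. If $U$ is a square integrable function of $\pi$, then $U-\E U=\int\eta\,d\tilde\pi$. Here $\eta(y,z)$ is a predictable version of the conditional expectation of $U(\pi+\delta_{(y,z)})-U(\pi)$ given $\pi$ before time $t_y$.

Let $X^n$ be the Picard iterates of Section \ref{s62}. Then $F(X^n)\to F(X)$ in $L^1$, and truncating $F$ preserves the Lipschitz property. By Fatou's lemma it suffices to prove \eqref{eq:lap} for $U=F(X^n)$ with $F$ bounded.

Let $X^+$ be the stationary linear majorant, with rate $\Lambda^+=g_\xi+KX^+$. By \eqref{eq:lip} and induction, $|\Lambda_{X^j}|\le\Lambda^+$ and $|X^j|\le X^+$ for all $j$. Put
\[
w=R^*f,\qquad a=\psi(v_+)\ind_{E_N},\qquad\epsilon=K^*R^*a.
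\]
These functions are integrable because $R1$ is bounded. Iterating $v_+=f+K^*a+K^*v_+$ gives
\begin{equation}\label{eq:we}
w+\epsilon\le v_+.
\end{equation}

\textbf{Step 1: the effect of one atom.}
Work conditionally on $\xi$. Let $\hat X^j$ be the iterates computed from $\pi+\delta_{(y,z)}$. For almost every $(y,z)$, their rates converge absolutely a.e., by Mecke's formula. The new atom does not change the rates up to time $t_y$.

If $z>\Lambda^+(y)$, the atom is rejected at every step, and $\hat X^j=X^j$. In all cases, \eqref{eq:lip} and the compensation formula give the inequality of measures
\[
\E\big[|\hat X^{j+1}-X^{j+1}|\bigm|\G_{t_y-}\big]\le\delta_y+K\,\E\big[|\hat X^j-X^j|\bigm|\G_{t_y-}\big].
\]
So these conditional means are at most $R\delta_y$, and $\ip f{R\delta_y}=w(y)$. Hence
\begin{equation}\label{eq:co}
U-\E^\xi U=\int\eta\,d\tilde\pi,\qquad|\eta(y,z)|\le w(y)\ind_{\{z\le\Lambda^+(y)\}}.
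\end{equation}

\textbf{Step 2: absorbing the compensator.}
Let $\zeta(y,z)=\eta(y,z)+\epsilon(y)\ind_{\{z\le\Lambda^+(y)\}}$. By \eqref{eq:we} and \eqref{eq:co},
\[
\psi(\zeta)\le\psi(|\zeta|)\le a(y)\ind_{\{z\le\Lambda^+(y)\}}.
\]
All integrals below are a.s.\ finite, since $\E\Lambda^+=\bar u$ is bounded. The exponential supermartingale of $\zeta$ gives $\E^\xi e^V\le1$, where
\[
V=\int\zeta\,d\tilde\pi-\int\psi(\zeta)\,dy\,dz\ \ge\ U-\E^\xi U+\ip\epsilon{X^+}-\ip{\epsilon+a}{\Lambda^+}.
\]
We used here that $X^+$ and $\Lambda^+$ agree on $E_W$. Now $K^*(\epsilon+a)=\epsilon$, so
\[
\ip{\epsilon+a}{\Lambda^+}=\ip{\epsilon+a}{g_\xi}+\ip\epsilon{X^+}.
\]
The terms in $X^+$ cancel, and we obtain
\[
\E^\xi e^U\le e^{\Psi(\xi)},\qquad\Psi(\xi)=\E^\xi U+\ip{\epsilon+a}{g_\xi}.
\]
Since $\epsilon+a=R^*a$, we have $\E\Psi=\E U+\ip a{\bar u}$.

\textbf{Step 3: the drifts.}
Run the iteration with the same $\pi$ and with two drift sequences $\xi,\xi'$. As in Step 1, the mean difference of the iterates is at most $R|\xi-\xi'|$. So $\E^\xi U$ changes by at most $\ip w{|\xi-\xi'|}$. As $a=0$ on $E_W$, \eqref{eq:we} gives
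\[
|\Psi(\xi)-\Psi(\xi')|\le\sum_{y\in E_W}v_+(y)|\xi_y-\xi'_y|.
\]
Reveal the drifts one at a time. Given the previous ones, the increment of the Doob martingale of $\Psi$ at $y$ is a centred $v_+(y)$-Lipschitz function of $\xi_y$. By iterated conditioning and Fatou's lemma,
\[
\log\E e^{\Psi-\E\Psi}\le\sum_y\Gamma_y(v_+(y)).
\]
This proves \eqref{eq:lap}.

\textbf{Step 4: equality.}
Let $\Pg=\varnothing$. The cluster representation \cite{HO} gives $\log\E e^{\ip f{X^+}}=\ip{e^{v_+}-1}{g_0}$. By \eqref{eq:we}, $w+\epsilon$ is a supersolution of \eqref{eq:v}, so $v_+=w+\epsilon$ by minimality. Subtracting the mean $\ip w{g_0}$ leaves $\ip{\epsilon+a}{g_0}=\ip a{\bar u}$. \qed

\subsection{Proof of Corollary \ref{co:bern}}

Let $\xi'_y$ be an independent copy of $\xi_y$. By symmetrisation and \A{ExpMom},
\[
\Gamma_y(\theta)\le\log\E\cosh\big(\theta(\xi_y-\xi'_y)\big)\le C\theta^2\quad\text{for small }\theta.
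\]
Let $|\theta|\le c/\|f\|_\infty$ with $c$ small, and apply Theorem \ref{th:lap} to $\theta F$. Lemma \ref{le:res} gives $v_+\le2|\theta|R^*f$, and
\[
\int(R^*f)^2\le\kappa\int R^*(f^2)=\kappa\ip{f^2}{R1}\le C\|f\|_2^2.
\]
Hence $\log\E e^{\theta(F(X)-\E F(X))}\le C\theta^2\|f\|_2^2$. Chernoff's method gives the tail bound. For the last claim, take $F(X)=\ip f{|X|}$ and $\theta=1$, and use $\E F(X)\le C\|f\|_1$. \qed

\section{Proof of results of Section \ref{s5}}\label{s8}

\subsection{Proof of Theorem \ref{th:stab}}

The rate of $\Delta$ is $|\Lambda_{X^1}-\Lambda_{X^2}|\le e+K\Delta$. Put $Y=\Delta(E_I)$. Lemma \ref{le:mart}(a) gives
\[
\E[e^{\theta Y}\mid\F_{t_0-}]\le e^{4\theta A_I},\qquad0\le\theta\le\theta_0.
\]
Take $\theta=\theta_0/(1\vee A_I)$ and use $z^q\le C_q(e^z-1)$. This gives \eqref{eq:stab}.

\textbf{Point 1.} By \A{Int}, \Ints\ and periodicity, $\bar K1$ and $\bar K^*1$ are bounded. So $e\le e'+e''$, where $e'\in L^1(E)$ a.s.\ and
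\[
\E e''\le\bar e:=C\,\ind_{[t_0,\infty)}\bar K\ind_{(-\infty,t_0)}.
\]
We have $A_{[j,j+1)}=\int r(x-j)e(x)\,dx$ and $\sum_jr(x-j)=R^*1(x)\le\kappa$. Hence the contribution of $e'$ tends to $0$ a.s. The contribution of $e''$ has mean at most $\int r(x)\bar e(x+j)\,dx$. This tends to $0$, because $r$ is integrable, $\bar e$ is bounded, and $\bar e(x+j)\to0$ for each $x$. The first claim now follows from \eqref{eq:stab}.

At most $1+t_x-t_y$ integer translates of a pair $(x,y)$ straddle $t_0$. So the moment condition makes $\bar e$ integrable. Then $A_\R\le\kappa\int e<\infty$ a.s., and $\Delta(E)<\infty$ a.s.

\textbf{Point 2.} Let $K_c(x,y)=e^{c(t_x-t_y)}K(x,y)$. By \A{ExpTail}, $\|(K_c^*-K^*)1\|_\infty\le1/(2\kappa)$ for small $c>0$. Then
\[
\sum_n(K_c^*)^n1=\sum_j\big(R^*(K_c^*-K^*)\big)^jR^*1\le2\kappa.
\]
Since $\ind_{[s,\infty)}(x)\le e^{c(t_x-s)}$, it follows that
\begin{equation}\label{eq:weight}
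R^*\ind_{[s,\infty)}(x)\le2\kappa\,e^{-c(s-t_x)}.
\end{equation}
Choose $c$ at most half the decay rate in \A{ExpTail}. Then $e(x)\le CDe^{-2c(t_x-t_0)}$, and so $A_{[t_0+t,\infty)}\le CDe^{-ct}$. Apply \eqref{eq:stab}. \qed

\subsection{Proof of Theorem \ref{th:erg}}

Point 1 is Birkhoff's theorem. For point 2, $S_T$ is Lipschitz with weight $f_T=\sum_{0\le j<T}f(\cdot-j)$. We have $\|f_T\|_\infty\le B$ and $\|f_T\|_2^2\le CB^2T$, so Corollary \ref{co:bern} applies.

For point 3 we approximate by finitely dependent sequences, as in \cite{WWu}. Note that \A{ExpTail} implies \Ints. Let $X^{(n)}$ be the process started at $-n$ from the empty past, set to zero outside $E_{[-n,n)}$. Let $X^{(0)}=0$.

Apply Theorem \ref{th:stab} at $t_0=-n$ to this process, before truncation, and to $X$. By Corollary \ref{co:bern}, $D$ has moments of all orders, uniformly in $n$. Moreover,
\[
\mathcal M(X-X^{(n)})\le\Delta(E_{[-n/2,\infty)})+e^{-\delta n/2}\Big(\Delta(E)+\int e^{-\delta|t_x|/2}|X|(dx)\Big).
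\]
So every moment of $\mathcal M(X-X^{(n)})$ decays exponentially in $n$. By the Cauchy--Schwarz inequality,
\[
\|\mathscr F(X)-\mathscr F(X^{(n)})\|_q\le C_qe^{-c_qn}.
\]

Write $\mathscr F(X)=\mathscr F(0)+\sum_{n\ge1}Z_n$, with $Z_n=\mathscr F(X^{(n)})-\mathscr F(X^{(n-1)})$. The variable $Z_n$ depends only on the noise in $[-n,n)$. Its shifts by $j=0,\dots,T-1$ therefore split into at most $2n$ i.i.d.\ sequences. The Marcinkiewicz--Zygmund inequality gives
\[
\|S_T\|_q\le C_q\sqrt T\sum_{n\ge1}n\|Z_n\|_q\le C_q\sqrt T.\tag*{\qed}
\]

\appendix

\section{Resolvent and Laplace estimates}

\begin{lemma}\label{le:res}
Assume \Ints\ and $\rho<1$. Put $\kappa=4\|R^*1\|_\infty^2$ and $\theta_0=1/(4\kappa)$. Let $f\ge0$ be bounded, and let $w=R^*f$. Then
\begin{equation}\label{eq:sq}
R^*(w^2)\le\kappa R^*(f^2).
\end{equation}
If $f\le\theta_0$, then
\[
w/2\le v_-\le w,\qquad v_+\le2w,\qquad\chi_-(v_-)\ge w/4,\qquad\chi_+(v_+)\le4w.
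\]
\end{lemma}

\begin{proof}
The function $\ell=R^*1$ is bounded by Proposition \ref{pr:crit}, and $K^*\ell=\ell-1$. Let $s=w^2/\ell$. By the Cauchy--Schwarz inequality,
\[
w^2=(f+K^*w)^2\le\big(\tfrac12+K^*\ell\big)\big(2f^2+K^*s\big).
\]
Hence $s\le2f^2+\varrho K^*s$, with $\varrho=1-1/(2\|\ell\|_\infty)$. Apply $R^*$ and use $R^*K^*s\le R^*s<\infty$. We get $(1-\varrho)R^*s\le2R^*(f^2)$, which gives \eqref{eq:sq}.

Let $f\le\theta_0$. Then $w\le1/4$ and $R^*(w^2)\le w/4$. Since $\psi(z)\le z^2$ on $[0,1]$, the increasing map
\[
v\mapsto w+R^*K^*\big(\psi(v)\ind_{E_N}\big)
\]
preserves $\{0\le v\le2w\}$. Its iterates from $0$ increase to a solution of $v=f+K^*\chi_+(v)$. So $v_+\le2w$.

Clearly $v_-\le w$. As $v_-$ is bounded and $(K^*)^n1\to0$, iterating its equation gives
\[
v_-=w-R^*K^*\big(v_--\chi_-(v_-)\big)\ge w-\tfrac12R^*(w^2)\ge w/2.
\]
The last two bounds follow from $1-e^{-z}\ge z/2$ and $e^z-1\le2z$ on $[0,1]$.
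\end{proof}

In the next lemma, $\Delta$ is a non-negative, non-explosive, $(\G_t)$-adapted measure on $E_{[t_0,\infty)}$. On $E_N$ it is a simple point process with intensity $\Lambda$, and on $E_W$ we put $\Lambda(x)=\Delta(\{x\})$. The function $e\ge0$ is $\G_{t_0-}$-measurable and vanishes before $t_0$. The inequalities on $\Lambda$ are required a.e.\ on $E_{[t_0,\infty)}$.

\begin{lemma}\label{le:mart}
\textup{(a)} Assume \Ints\ and $\rho<1$. If $\Lambda\le e+K\Delta$ and $0\le f\le\theta_0$, then
\[
\E[e^{\ip f\Delta}\mid\G_{t_0-}]\le e^{4\ip{R^*f}e}.
\]
\textup{(b)} Let $0\le K'\le K$ with $K'^*1$ bounded. Let $f\ge0$ be bounded with bounded support, and let $v$ be the minimal solution of $v=f+K'^*\chi_-(v)$. If $\Lambda\ge e+K\Delta$, then
\[
\E[e^{-\ip f\Delta}\mid\G_{t_0-}]\le e^{-\ip{\chi_-(v)}e}.
\]
\end{lemma}

\begin{proof}
Let $v\ge0$ be any bounded function that vanishes after some time, and put
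\[
Z_\pm=\exp\big(\pm\ip v\Delta\mp\ip{\chi_\pm(v)}\Lambda\big).
\]
The terms on $E_W$ cancel. What remains is the terminal value of the exponential local martingale of a point process, which is non-negative. Hence $\E[Z_\pm\mid\G_{t_0-}]\le1$.

(a) By monotone convergence we may assume that $f$ has bounded support. Then we can take $v=v_+$, and
\[
\ip{\chi_+(v)}\Lambda\le\ip{\chi_+(v)}e+\ip{K^*\chi_+(v)}\Delta\le4\ip{R^*f}e+\ip{v-f}\Delta.
\]
So $Z_+\ge\exp(\ip f\Delta-4\ip{R^*f}e)$.

(b) The iterates $v_0=0$, $v_{n+1}=f+K'^*\chi_-(v_n)$ are bounded and vanish after some time. They increase to $v$ and satisfy $v_n\le f+K^*\chi_-(v_n)$. Therefore
\[
\ip{\chi_-(v_n)}\Lambda\ge\ip{\chi_-(v_n)}e+\ip{v_n-f}\Delta.
\]
The variable $Z_-$ built from $v_n$ is thus at least $\exp(\ip{\chi_-(v_n)}e-\ip f\Delta)$. Take conditional expectations and let $n\to\infty$.
\end{proof}

\section{Stationary harmonic functions}

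We use the Lau--Rao theorem \cite{LR}. Let $a$ be a nonzero finite measure on $(0,\infty)$. Let $\varphi\ge0$ be locally integrable on $\R_+$ and not a.e.\ zero, with $\varphi(s)=\int\varphi(s+t)\,a(dt)$ for a.e.\ $s\ge0$. Then $\varphi(s)=e^{\gamma s}\varphi_0(s)$ a.e., where $\int e^{\gamma t}a(dt)=1$ and every positive point of the support of $a$ is a period of $\varphi_0$.

\begin{lemma}\label{le:liou}
Assume $\rho<1$. Let $d\ge0$ be a 1-stationary, locally integrable random function on $E$ with $d=Kd$ a.e. Then $d=0$ a.e., almost surely.
\end{lemma}

\begin{proof}
Partition $E$ into finitely many classes: the lines $\{m\}\times\R$ and the orbits $y+\Z$, $y\in E_W$. We prove the claim for the restriction $K_S$ of $K$ to a union $S$ of classes, by induction on their number. The case $S=\varnothing$ is trivial.

Let $d=K_Sd$ on $S$. Choose a class $S_1\subset S$, taking it in $E_W$ whenever $S$ meets $E_W$, and let $S'=S\setminus S_1$. On $S'$ we have $d=K_{S'}d+K_{S'S_1}d$. So $K_{S'}^nd$ decreases to a 1-stationary function $d'$, and $d'=K_{S'}d'$ by dominated convergence. By the induction hypothesis, $d'=0$. Hence
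\begin{equation}\label{eq:taboo}
d=\sum_{n\ge0}K_{S'}^nK_{S'S_1}d\quad\text{on }S'.
\end{equation}
On $S_1$ this gives $d=Ad$, where
\[
A=K_{S_1}+\sum_{n\ge0}K_{S_1S'}K_{S'}^nK_{S'S_1}.
\]

By the choice of $S_1$, the operator $A$ is the convolution by a measure $a$ on the positive integers or on $(0,\infty)$. In the first case, extend $d$ from $S_1$ to a step function on $\R$. Since $\sum_nA^n1\le R1<\infty$, the mass of $a$ is less than $1$.

If $a=0$, then $d=0$ on $S_1$. Otherwise fix $L>0$ in the support of $a$, and apply the Lau--Rao theorem to $\varphi(s)=d(-s)$. The exponent $\gamma$ is positive, because $a$ has mass less than $1$. So $\int_j^{j+L}\varphi\to\infty$ on the event that $\varphi$ is not a.e.\ zero on $\R_+$. These integrals are finite and have the same law for all integers $j\ge0$. Hence that event has probability zero. By stationarity $d=0$ on $S_1$, and by \eqref{eq:taboo} $d=0$ on $S'$.
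\end{proof}

\end{document}
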